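\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Pro}[Lemma]{Proposition}
\newtheorem{Main}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}\newcommand{\fa}{\mathfrak a}
\newcommand{\PP}{\mathsf P}\newcommand{\NN}{\mathsf N}
\newcommand{\e}{\mathbf e}\newcommand{\End}{\mathrm{End}}
\newcommand{\rG}{\rtimes^{\rho}_r G}\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\title{Large non-unitary representations, the Baum--Connes morphism and the Oka principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
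Let $G$ be a closed subgroup of $GL_n(\CC)$, for instance $SL_n(\ZZ)$. We show that every
finite-dimensional representation of $G$ is a direct summand of one for which the twisted
Baum--Connes morphism of Gomez Aparicio is bijective, with arbitrary coefficients. For a general
group, the same follows from the ordinary Baum--Connes conjecture with the same coefficients. The
proof rests on an Oka principle for weighted reduced crossed products by $SL_m(\RR)$. We also show
that if $C^*_r(G)$ has a weakly full unconditional subalgebra, the twisted and ordinary conjectures
are equivalent for every representation.
\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact group, $\rho$ a representation of $G$ on a finite-dimensional
Hermitian space $V$, not necessarily unitary, and $B$ a $G$-$C^*$-algebra. The twisted crossed
product $B\rG$ is the completion of $C_c(G,B)$ for the norm
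$$\|f\|_\rho=\Big\|\int_G f(g)e_g\otimes\rho(g)\,dg\Big\|_{C^*_r(G,B)\otimes\End(V)}.$$
It is written $\A^\rho_r(G)$ when $B=\CC$. Gomez Aparicio \cite{GA08} constructed a morphism
$$\mu^B_{\rho,r}:\Kt(G,B)\to K(B\rG),$$
which is the Baum--Connes morphism $\mu^B_r$ when $\rho$ is unitary. She proved it bijective when
$G$ has a $\gamma$ element equal to $1$. The main theorem of \cite{GA09} reaches groups with
property (T). It gives bijectivity for $B=\CC$ under two conditions:
\begin{itemize}
\item[(U1)] some unconditional completion of $C_c(G)$ is weakly full in $C^*_r(G)$;
\item[(U2)] the assembly map of every unconditional completion is bijective.
\end{itemize}
These hold for real reductive groups, hyperbolic groups and certain cocompact lattices. But (U1)
fails for $SL_3(\ZZ)$ (Remark \ref{SL3}).

Our main result needs neither condition. Let $\sigma$ be a finite-dimensional representation of
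$SL_m(\RR)$, and let $\Omega_\sigma$ be the convex hull of its weights in the Euclidean space
$\fa=\{X\in\RR^m:\sum X_k=0\}$. Write $\fa(R)$ for the closed ball of radius $R$ about $0$. We
call $\sigma$ \emph{round} if
$$\fa(R)\subset\Omega_\sigma\subset\fa((1+\epsilon_m)R)\quad\text{for some }R\ge R_m .$$
Here $\epsilon_m,R_m>0$ depend only on $m$ and are fixed in Section \ref{Oka}. The sum $\sigma_R$
of the irreducible representations whose highest weight has norm at most $R$ is round for all large
$R$. So is $\sigma_0\oplus\sigma_R$, for any given $\sigma_0$.

\begin{Main}\label{A}
Let $\varphi:G\to SL_m(\RR)$ be a continuous homomorphism, $\sigma$ a round representation,
$\rho=\sigma\circ\varphi$, and $B$ a $G$-$C^*$-algebra.
\begin{enumerate}
\item If $\varphi$ is proper, then $\mu^B_{\rho,r}$ is an isomorphism.
\item For any $\varphi$, if $\mu^B_r$ is an isomorphism, then so is $\mu^B_{\rho,r}$.
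\end{enumerate}
\end{Main}

The map $g\mapsto g_\RR\oplus|\det g|^{-2}$ is a closed embedding of $GL_n(\CC)$ in
$SL_{2n+1}(\RR)$. Hence \emph{every} finite-dimensional representation of $G$ is a direct summand
of a $\rho$ as in the theorem, and $\varphi$ can be taken proper when $G$ is a closed subgroup of
some $GL_n(\CC)$. In particular the twisted conjecture holds, with all coefficients and for a
cofinal family of representations, for every lattice in a linear semisimple Lie group of any rank.

The hope is expressed in \cite{GA08,GA09} that the twisted and ordinary conjectures always hold
together. For an arbitrary representation we prove the following.

\begin{Main}\label{B}
Let $\rho$ be any finite-dimensional representation of $G$.
\begin{enumerate}
\item For every $B$, the morphisms $\mu^B_{\rho,r}$ and $\mu^B_r$ have the same kernel.
\item If $G$ satisfies {\rm(U1)}, there is an isomorphism $K(\A^\rho_r(G))\simeq K(C^*_r(G))$
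carrying $\mu_{\rho,r}$ to $\mu_r$.
\end{enumerate}
\end{Main}

Since (U1) and (U2) together imply that $\mu_r$ is bijective, this contains the main theorem of
\cite{GA09}.

For the ordinary conjecture with coefficients, Lafforgue treated hyperbolic groups \cite{Laf12};
for Julg's programme in real rank one, see \cite{GG25}. In higher rank, strong property (T)
obstructs these methods \cite{Laf10}. Bost's Oka principle \cite{Bos90} has been proposed as a way
round the obstruction, see \cite{Laf10} and \cite[Section 6]{GJV19}. One would like the $K$-theory
of a weighted crossed product to be independent of the weight. We deduce Theorem \ref{A} from such
a principle for all large round weights (Theorem \ref{oka}).

We do not reach small weights. Theorem \ref{A} does not cover the trivial representation, or the
irreducible representations of $SL_m(\RR)$ for $m\ge3$. In particular it does not prove the
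ordinary conjecture for $SL_3(\ZZ)$, which is listed as open in \cite{Val26}.

\section{Reminders and notation}

Groups are second countable and coefficient algebras are separable. We write $K=K_0\oplus K_1$,
$H=SL_m(\RR)$ with $m\ge2$, and $\mathcal X=H/SO(m)$. A Banach algebra completion $\mathcal B(G)$
of $C_c(G)$ is \emph{unconditional} if $|f_1|\le|f_2|$ implies $\|f_1\|\le\|f_2\|$. It is
\emph{weakly full} in a completion for a smaller norm if the two spectral radii agree on every
$M_n(C_c(G))$. We use four known facts.

\begin{itemize}
\item[(F1)] Descent makes $B\mapsto K(B\rG)$ an additive functor on the category $KK_G$. For
$x\in KK_G(C_0(Y),B)$ with $Y$ proper and $G$-compact, $\mu^B_{\rho,r}(x)$ is the image under $x$
of the class of the cut-off projection \cite{GA08}. The same holds for
$B\mapsto K(\mathcal B(G,B))$ with $\mathcal B$ unconditional \cite{Laf02}.

\item[(F2)] Every morphism in $KK_G$ is the inverse of an equivariant homomorphism (invertible in
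$KK_G$) followed by an equivariant homomorphism \cite[1.6.11]{Laf02}. So if one of the norms in
(F1) dominates another for all $B$, the induced maps in $K$-theory commute with $KK_G$ and with the
assembly maps.

\item[(F3)] Let $\PP=C_0(T^*\mathcal X)$. The Dirac and dual Dirac elements make $\PP$ a retract
of $\CC$ in $KK_H$. The corresponding idempotent $\gamma$ restricts to $1$ on compact subgroups
\cite{Kas88}. As $KK_H$ is triangulated \cite{MN06}, we have $\CC\simeq\PP\oplus\NN$ for an
$H$-$C^*$-algebra $\NN$. For any homomorphism $G\to H$ and any $G$-$C^*$-algebra $B$,
$$\Kt(G,B\otimes\NN)=0,$$
because $B\otimes\NN$ is $KK$-equivalent to $0$ for each compact subgroup of $G$
\cite{CEO04,MN06}.

\item[(F4)] Let $\ell$ be the Riemannian length on $H$. Then $\gamma=1$ in
$KK^{\mathrm{ban}}_{H,s\ell}(\CC,\CC)$ for every $s>0$. For any group $G$ with a length, an
element of $KK_G(\CC,\CC)$ with this property acts as the identity on $K(\mathcal B(G,B))$, for
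all unconditional $\mathcal B$ and all $B$ \cite[Section 1.5 and Chapter 2]{Laf02}. Pulling back
along $G\to H$, we obtain
$$K(\mathcal B(G,B\otimes\NN))=0 .$$
\end{itemize}

The next lemma is also known, see \cite[1.7.2]{Laf02} and \cite{Nic08}.

\begin{Lemma}\label{spec}
Let $\mathcal C$ be an algebra with two algebra norms, the first dominating the second. If they
give the same spectral radius on every $M_n(\mathcal C)$, the map between the completions is an
isomorphism in $K$-theory.
\end{Lemma}
\begin{proof}
Let $u\in1+M_n(\mathcal C)$ be invertible in the second completion. Choose
$w\in1+M_n(\mathcal C)$ close to its inverse. Then $1-uw$ and $1-wu$ have spectral radius less
than $1$, so $u$ is invertible in the first completion. Now approximate invertibles, loops of
invertibles and their homotopies by piecewise linear maps into $1+M_n(\mathcal C)$.
\end{proof}

\section{The twisted Baum--Connes morphism}

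\subsection{A decomposition}

\begin{Lemma}\label{cocycle}
Let $Y$ be a locally compact $G$-space, $A$ a $G$-$C_0(Y)$-algebra and $b:Y\to GL(V)$ a continuous
map. Put $c(g,y)=b(gy)^{-1}\rho(g)b(y)$. Suppose either that $c(g,y)=\rho'(g)$ for a
representation $\rho'$, or that $c$ is unitary and $\rho'$ is trivial. Then the maps from
$A\rtimes_r^{\rho\oplus\rho'}G$ to $A\rG$ and to $A\rtimes_r^{\rho'}G$ are isomorphisms in
$K$-theory.
\end{Lemma}
\begin{proof}
Consider the dense subalgebra of those $f\in C_c(G,A)$ with $\chi f=f\chi=f$ for some
$\chi\in C_c(Y)$. Write $f\otimes c=\int f(g)e_g\,c(g,\cdot)\,dg$. Its norm is $\|f\|_{\rho'}$; in
the unitary case this is Fell absorption. We have
$$f^k\otimes\rho=(\chi b)(f^k\otimes c)(\chi b^{-1}),\qquad
f^k\otimes c=(\chi b^{-1})(f^k\otimes\rho)(\chi b),$$
with $\chi$ independent of $k$. So the spectral radii for $\rho$, $\rho'$ and $\rho\oplus\rho'$
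agree. The same holds for matrices, and Lemma \ref{spec} applies.
\end{proof}

\begin{Theo}\label{dec}
Let $\varphi:G\to H$ be continuous. Suppose that $\rho=\sigma\circ\varphi$ for a representation
$\sigma$ of $H$, or that $\rho$ is arbitrary and $\varphi=\rho_\RR\oplus|\det\rho|^{-2}$. Then
$\Kt(G,B)\simeq\Kt(G,B\otimes\PP)$ and
$$K(B\rG)\simeq K(C^*_r(G,B\otimes\PP))\oplus K((B\otimes\NN)\rG).$$
Under these isomorphisms $\mu^B_{\rho,r}=(\mu_r^{B\otimes\PP},0)$.
\end{Theo}
\begin{proof}
By (F1) and (F3), $\mu^B_{\rho,r}$ is the direct sum of $\mu_{\rho,r}^{B\otimes\PP}$ and
$\mu_{\rho,r}^{B\otimes\NN}$, and the latter has source $0$.

The bundle $\mathcal X\times V$ has a $G$-invariant Hermitian metric. In the first case it is
induced from an $SO(m)$-invariant metric on $V$. In the second, view a point of $\mathcal X$ as a
Euclidean metric, restrict it to $V_\RR$, and average over multiplication by $\sqrt{-1}$. So Lemma
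\ref{cocycle} applies to $A=B\otimes\PP$ with $c$ unitary. By (F2) it identifies
$\mu_{\rho,r}^{B\otimes\PP}$ with $\mu_r^{B\otimes\PP}$.
\end{proof}

\subsection{Unconditional completions}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\varphi=\rho_\RR\oplus|\det\rho|^{-2}$, and apply Theorem \ref{dec} to $\rho$ and to the
trivial representation. Both kernels equal that of $\mu_r^{B\otimes\PP}$, which proves 1.

Let $\mathcal B(G)$ be as in (U1). The unconditional completion $\mathcal B^\rho(G)$, with norm
$\|\,g\mapsto|f(g)|\,\|\rho(g)\|\,\|_{\mathcal B(G)}$, is weakly full in $\A^\rho_r(G)$, and
$\mathcal B^\rho(G,B)$ maps to $B\rG$ for all $B$ \cite[Section 2]{GA09}. By Lemma \ref{spec},
(F2) and (F4), $\varphi^*\gamma$ acts as the identity on $K(\A^\rho_r(G))$. Thus $K(\NN\rG)=0$.
This also holds for the trivial representation, and Theorem \ref{dec} gives 2.
\end{proof}

\begin{Rem}\label{SL3}
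In $\ZZ^2\rtimes SL_2(\ZZ)\subset SL_3(\ZZ)$, take a non-trivial $x\in\ZZ^2$ and a matrix $t$ with
an eigenvalue greater than $3$. The element $f=(1+x-x^2)t$ of the group ring has reduced norm
$\sqrt5$. But $f^k$ has $3^k$ coefficients $\pm1$, all in an amenable subgroup. An unconditional
norm dominating the reduced one therefore gives $\|f^k\|\ge3^k$. So (U1) fails.
\end{Rem}

\section{An Oka principle for $SL_m(\RR)$}\label{Oka}

\subsection{Definitions and statement of the main theorem}

For $X\in\fa$ and $1\le k<m$ put $\omega_k(X)=X_1+\dots+X_k$ and $\alpha_k(X)=X_k-X_{k+1}$. The
$\omega_k$ are coordinates on $\fa$, and we set $\omega_0=\omega_m=0$. The decreasing
rearrangement $X^+$ of $X$ lies in the chamber $\fa^+$ where all $\alpha_k\ge0$.

Write $x\in H$ as $o(x)\beta(x)$, with $o(x)\in SO(m)$ and $\beta(x)$ upper triangular with
diagonal $e^{\tau(x)}$, $\tau(x)\in\fa$. Let $B$ be an $H$-$C^*$-algebra, faithfully represented
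on $\mathcal H$. In the regular representation on $L^2(H,\mathcal H)$, an element $f\in C_c(H,B)$
has kernel $f(x,y)=x^{-1}(f(xy^{-1}))$. For $\nu\in\fa$ and bounded $\Omega\subset\fa$ put
$$\|f\|_\nu=\|e^{\la\nu,\tau\ra}f\,e^{-\la\nu,\tau\ra}\|,\qquad
\|f\|_\Omega=\sup_{\nu\in\Omega}\|f\|_\nu .$$
Let $\A_\Omega(B)$ be the completion for $\|\cdot\|_\Omega$. By the three lines theorem,
$\log\|f\|_\nu$ is convex in $\nu$. We call $\Omega$ \emph{$R$-round} if $R\ge R_m$ and
$\fa(R)\subset\Omega\subset\fa((1+\epsilon_m)R)$. Convexity is not required.

\begin{Theo}\label{oka}
If $\Omega$ is $R$-round and $\Omega'\supset\Omega$ is bounded, then
$K(\A_{\Omega'}(B))\to K(\A_\Omega(B))$ is surjective for every $B$.
\end{Theo}

We enlarge $\Omega$ by one cap at a time. Choose $c>0$ such that
$\max_i\alpha_i/\omega_i\ge10c$ on $\fa^+\setminus\{0\}$. For a fixed index $i$ put
$$\Omega_\delta=\Omega\cup\{\nu\in\fa(R+\delta):\alpha_i(\nu^+)\ge10c\,\omega_i(\nu^+)\}.$$
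For $0\le\delta\le1$, convexity along rays gives
\begin{equation}\label{interp}
\|f\|_{\Omega_\delta}\le\|f\|_\Omega^{1-\delta}\|f\|_{\Omega_1}^{\delta}.
\end{equation}

\begin{Pro}\label{step}
There are $\epsilon_m$, $R_m\ge1/\epsilon_m$ and $\varepsilon\in(0,1)$, depending only on $m$,
such that $K_1(\A_{\Omega_\varepsilon}(B))\to K_1(\A_\Omega(B))$ is surjective for every $R$-round
$\Omega$, every $i$ and every $B$.
\end{Pro}

This implies Theorem \ref{oka}. Replacing $B$ by $C_0(\RR,B)$ gives the case of $K_0$. The set
$\Omega_\varepsilon$ is again $R$-round. So taking $i=1,\dots,m-1$ in turn leads from $\Omega$ to
$\Omega\cup\fa(R+\varepsilon)$, which is $(R+\varepsilon)$-round. After finitely many repetitions
we reach a set containing $\Omega'$.

\subsection{Application to twisted Baum--Connes}

We first show that Theorem \ref{oka} implies Theorem \ref{A}.

\begin{Lemma}\label{tri}
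For every representation $\sigma$ of $H$, the norm $\|\cdot\|_\sigma$ dominates
$\|\cdot\|_{\Omega_\sigma}$, and they give the same spectral radius on $M_n(C_c(H,B))$.
\end{Lemma}
\begin{proof}
Choose a basis of weight vectors in which $\sigma(SO(m))$ is unitary and the $\sigma(\beta(x))$
are triangular. Conjugate the kernel $f(x,y)\otimes\sigma(xy^{-1})$ by the unitary
$x\mapsto\sigma(o(x))$. The result is a triangular matrix of operators. Its diagonal entries are
the $e^{\la\mu,\tau\ra}fe^{-\la\mu,\tau\ra}$, where $\mu$ runs over the weights. By convexity, the
largest of their norms is $\|f\|_{\Omega_\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
It suffices to prove that
\begin{equation}\label{vanish}
K((B\otimes\NN)\rG)=0 .
\end{equation}
Indeed, Theorem \ref{dec} then identifies $\mu^B_{\rho,r}$ with $\mu_r^{B\otimes\PP}$. This map is
bijective if $\mu_r^B$ is, being a direct summand of it. It is also bijective if $\varphi$ is
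proper, because $B\otimes\PP$ is then a proper $G$-algebra \cite{CEM01}.

Suppose first that $G=H$ and $\varphi$ is the identity. Let $L^{1,\sigma}$ denote the
unconditional completion with norm $\int\|f(h)\|\,\|\sigma(h)\|dh$. Add to $\sigma$ a high tensor
power of the standard representation, obtaining $\sigma'$ with
$\int\|\sigma(h)\|\,\|\sigma'(h)\|^{-1}dh<\infty$. For $f$ continuous with compact support, the
Cauchy--Schwarz inequality applied to the kernel of $f\cdot f^k\cdot f$ gives
$$\|f^{k+2}(h)\|\,\|\sigma'(h)\|\le C_f\|f^k\|_{\sigma'}.$$
(A discrete version of this estimate is in \cite{GA08}.) By Lemma \ref{tri}, the spectral radius
of $f$ in $L^{1,\sigma}$ is at most its spectral radius in $\A_{\Omega_{\sigma'}}$. As in Lemma
\ref{spec}, $1+f$ is invertible over $L^{1,\sigma}$ whenever it is invertible over
$\A_{\Omega_{\sigma'}}$. By Theorem \ref{oka} and Lemmas \ref{tri} and \ref{spec},
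$$K(L^{1,\sigma}(H,B\otimes\NN))\to K((B\otimes\NN)\rtimes^\sigma_rH)$$
is onto in odd degree, and so in even degree by suspension. Its source is $0$ by (F4).

In general, let $G\times H$ act on $A=C_0(H,B\otimes\NN)$ by
$$((g,h)F)(x)=(g\otimes\varphi(g))F(\varphi(g)^{-1}xh).$$
Apply Lemma \ref{cocycle} with $Y=H$ and $b=\sigma$. It shows that the crossed products of $A$
twisted by $\rho(g)$ and by $\sigma(h)$ have the same $K$-theory. The first is
$(B\otimes\NN\otimes\mathcal K(L^2H))\rG$, whose $K$-theory is the group in \eqref{vanish}. In the
second, substitute $(1\otimes x^{-1})F(x)$ for $F(x)$. This moves the action on $\NN$ from $G$ to
$H$, and gives $(B^\sharp\otimes\NN)\rtimes_r^\sigma H$ with $B^\sharp=C^*_r(G,C_0(H,B))$. Its
$K$-theory vanishes by the first case.
\end{proof}

\subsection{Multipliers along trajectories}

The rest of the paper proves Proposition \ref{step}. We shall deform the inverse of an invertible
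element by multiplying it pointwise by functions on $H$. We do not bound these multipliers on all
of $\A_\Omega(B)$, but only on long products. In the Iwasawa coordinate $\tau$, such a product is
a sum over trajectories. A deviation of length $D$ from a straight line costs $e^{CD}$ in
multiplier norm, and a large round weight more than repays this cost.

Fix $i$, $\Omega$ and $B$. A small number $\eta$ will be chosen in Section \ref{cut} as a function
of $m$, and we put $\epsilon_m=\eta^2/4$. The letter $C$ denotes constants depending only on $m$
and $\eta$, and $C_0$ constants depending only on $m$. Constants in $O(\cdot)$ may depend on
$\Omega$, on $\varepsilon$ and on the element $u$ below. They never depend on $\nu$ or on the
later parameters $n,t$.

After replacing $B$ by a matrix algebra, a class in $K_1(\A_\Omega(B))$ is represented by an
invertible $u\in1+C_c(H,B)$. We regard $1$ as a Dirac mass. Fix a lattice in $\fa$ with a
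fundamental parallelotope $\square$. For a lattice point $\lambda$, let $1_\lambda$ be the
indicator of $\tau^{-1}(\lambda+\square)$. Put
$$|\Delta|_\Omega=\sup_{\nu\in\Omega}\la\nu,\Delta\ra,\qquad
\mathcal N(T)=\sum_\Delta e^{|\Delta|_\Omega}\sup_\lambda\|1_{\lambda+\Delta}T1_\lambda\|,$$
the sum being over the lattice. Each term is $O(\|T\|_\Omega)$.

Choose $w_0\in1+C_c(H,B)$ with $\|1-uw_0\|_\Omega\le1/2$. For $v=(1-uw_0)^l$ only $O(l^m)$ terms
of $\mathcal N(v)$ are non-zero. So we can fix $l$ with $\mathcal N(v)\le1/4$. Then $1-v=uw$ for
some $w\in1+C_c(H,B)$, and
\begin{equation}\label{neu}
u^{-1}=\sum_{k\ge0}wv^k .
\end{equation}
Let $S\subset H$ be a compact set containing the supports of $u,v,w$.

Form a product of finitely many factors $u^{\pm1}$, and multiply some subproducts pointwise by
functions on $H$. By \eqref{neu} we obtain a series, which we call the \emph{expansion}. Its terms
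have kernels
$$\int\Phi(x_0,\dots,x_j)\,T_1(x_0,x_1)\cdots T_j(x_{j-1},x_j)\,dx_1\cdots dx_{j-1}.$$
Here $T_s\in\{u,v,w\}$, and $\Phi$ is a function of the elements $g_{ab}=x_ax_b^{-1}$.

A \emph{trajectory} is a sequence of lattice points $\lambda_0,\dots,\lambda_j$ for which
$$Z=\{(x_0,\dots,x_j):\tau(x_s)\in\lambda_s+\square,\ x_{s-1}x_s^{-1}\in S\}$$
is non-empty. For $\Phi:Z\to\CC$, let $\|\Phi\|_Z$ be the infimum of $\prod_s\|A_s\|_\infty$ over
the factorisations
$$\Phi=A_0(x_0)A_1(x_1)\cdots A_j(x_j)\quad\text{on }Z,$$
where the $A_s$ are Borel functions whose values are operators between separable Hilbert spaces.
This is the multilinear form of the usual Schur multiplier norm \cite{Pis01}. It dominates the
supremum norm. It is countably subadditive (take direct sums) and submultiplicative (take tensor
products). If $\Phi$ has values in a Banach space, $\|\Phi\|_Z$ means the infimum of
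$\sum\|\Phi_k\|_Z\|e_k\|$ over the decompositions $\Phi=\sum\Phi_ke_k$ with $\Phi_k$ scalar and
$e_k$ constant.

Fix $\nu=|\nu|\e$ with $\e$ a unit vector. Call the step $\Delta_s=\lambda_{s-1}-\lambda_s$
\emph{good} if $|\Delta_s-|\Delta_s|\e|\le\eta|\Delta_s|$, and \emph{bad} otherwise. Put
$$D=\sum_{s\text{ bad}}|\Delta_s|,\qquad L_{ab}=\sum_{a<s\le b}|\Delta_s|,\qquad Q=Q_0(j+1)e^D .$$
The constant $Q_0\ge3$ is chosen so that $\|g\|\le Q_0$ on $S$ and every possible step has length
at most $\log Q_0$. Norms of real matrices are Hilbert--Schmidt norms.

\begin{Lemma}\label{master}
The sum of the norms $\|\cdot\|_\nu$ of the terms of an expansion is
$$O\big(\sup\|\Phi\|_Z\,Q^{-\eta^2R/4}\big)\ \text{ if }\nu\in\Omega,\qquad
O\big(\sup\|\Phi\|_Z\,Q^{-\eta^2R/4}e^{L_{0j}}\big)\ \text{ if }|\nu|\le R+1 .$$
The suprema are over all terms and all trajectories.
\end{Lemma}
\begin{proof}
Insert $\sum1_\lambda$ at each variable. One trajectory contributes an operator of norm at most
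$\|\Phi\|_Z\prod\|1_{\lambda_{s-1}}T_s1_{\lambda_s}\|$. Trajectories with the same steps have
orthogonal sources and orthogonal ranges. So the norm $\|\cdot\|_\nu$ of one term is
$$O\Big(\prod_s\mathcal N(T_s)\cdot\sup_Z\|\Phi\|_Z
\exp\sum_s\big(\la\nu,\Delta_s\ra-|\Delta_s|_\Omega\big)\Big).$$
Let $\nu\in\Omega$. Every summand in the exponent is at most $0$. For a bad step it is at most
$$\big((1+\eta^2/4)(1-\eta^2/2)-1\big)R|\Delta_s|\le-\eta^2R|\Delta_s|/4 .$$
The sum of $2^j\prod\mathcal N(T_s)$ over all terms is finite, and
$2^{-j}e^{-\eta^2RD/4}=O(Q^{-\eta^2R/4})$. This proves the first bound. If $R\le|\nu|\le R+1$, the
exponent exceeds that for $R\e$ by at most $L_{0j}$.
\end{proof}

For short products a rough estimate is enough.

\begin{Lemma}\label{crude}
Let $T\ge2$ and $d\le4$. Let $P$ be a real polynomial of degree at most $4m$ on $H^d$, with
coefficients bounded by $T$. On the set where all $\|g_s\|\le T$, the functions $P$ and
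$e^{\sqrt{-1}P}$ agree with coefficients $\la\pi(\cdot)\xi,\xi'\ra$ of unitary representations of
$H^d$ with $\|\xi\|\|\xi'\|\le T^{C_0}$.
\end{Lemma}
\begin{proof}
Multiply by a fixed smooth cut-off in the variables $\|g_s\|/T$, and call the result $F$. Its
support has volume at most $T^{C_0}$, and its invariant derivatives of any fixed order are at most
$T^{C_0}$. A parametrix for an invariant elliptic operator $\mathcal D$ of high order gives fixed
$f_1,f_2\in C_c(H^d)$ with $F=(\mathcal DF)*f_1+F*f_2$. A convolution of two $L^2$ functions is a
coefficient of the regular representation.
\end{proof}

Such a coefficient, evaluated at $g_{ab}$, has $\|\cdot\|_Z\le T^{C_0}$, because
$\pi(g_{ab})=\pi(x_a)\pi(x_b)^{-1}$. The same holds when each of the $d$ arguments is either some
$g_{ab}$ or a Borel function of a single $x_s$, since the $d$ factors commute.

Define $\kappa(g)\in\fa$ by $\omega_k(\kappa(g))=\log\|\Lambda^kg\|$. Choose a weight $\mu_k$ of
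$\Lambda^k\RR^m$ with $\la\mu_k,\e\ra=\omega_k(\e^+)$. For an interval $[a,b]$ of a trajectory,
write
$$g=g_{ab},\qquad L=L_{ab},\qquad M^k=e^{-\la\mu_k,\lambda_a-\lambda_b\ra}\Lambda^kg .$$
Call the interval \emph{long} if $\eta L\ge\log Q$, and \emph{short} otherwise. Call $k$
\emph{regular} if $\alpha_k(\e^+)\ge2m\eta$. The next lemma is a version, in multiplier norm, of
familiar estimates for products of proximal matrices (see \cite{Ben97}).

\begin{Lemma}\label{chain}\leavevmode
\begin{enumerate}
\item On $Z$ we have $\|M^k\|\ge1/C_0$ and $|\kappa(g)-L\e^+|\le C_0(\eta L+\log Q)$.
\item If $k$ is regular, then $\|M^k\|_Z\le Q^C$, and $\|M^k-M'\|_Z\le Q^Ce^{-\eta L/2}$ for a
function $M'$ whose values have rank one.
\item If $k$ is regular or the interval is short, then $\|M^k\|\le Q^C$ on $Z$, and
$\|e^{\sqrt{-1}\,\theta(M^k)}\|_Z\le(Q(1+|\theta|))^C$ for every real linear form $\theta$.
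\end{enumerate}
\end{Lemma}
\begin{proof}
Up to the orthogonal factors $o(x_a)$ and $o(x_b)^{-1}$, the matrix $\Lambda^kg$ is the product of
the triangular matrices $\Lambda^k(\beta(x_{s-1})\beta(x_s)^{-1})$. Expand this product over the
monotone chains of weights $\mu(a),\dots,\mu(b)$. There are at most $Q^{C_0}$ chains, each with at
most $C_0$ jumps. A jump contributes a factor with $\|\cdot\|_Z\le Q_0^{C_0}$, by Lemma
\ref{crude}. A constant stretch from $s$ to $s'$ contributes $e^{\la\mu,\tau(x_s)-\tau(x_{s'})\ra}$,
whose norm is at most $C_0e^{\la\mu,\lambda_s-\lambda_{s'}\ra}$. So the contribution of a chain to
$M^k$ has norm at most
\begin{equation}\label{onechain}
Q^{C_0}\exp\sum_{a<s\le b}\la\mu(s)-\mu_k,\Delta_s\ra .
\end{equation}
The bad steps add at most $\sqrt m\,D$ to the exponent. A good step with $\mu(s)\ne\mu_k$ adds at
most $(\sqrt m\,\eta-\alpha_k(\e^+))|\Delta_s|$.

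Hence $\|M^k\|\le Q^{C_0}e^{C_0\eta L}$. The diagonal entry at $\mu_k$ gives $\|M^k\|\ge1/C_0$.
Moreover
\begin{equation}\label{drift}
|\la\mu_k,\lambda_a-\lambda_b\ra-L\omega_k(\e^+)|\le C_0(\eta L+D).
\end{equation}
This proves 1.

Let $k$ be regular. A good step with $\mu(s)\ne\mu_k$ now adds at most $-\eta|\Delta_s|$, so
$\|M^k\|_Z\le Q^C$. For $a\le a'\le b'\le b$, let $M'$ be the contribution of the chains with
$\mu(a')=\mu(b')=\mu_k$. Explicitly,
\begin{equation}\label{rankone}
M'=e^{-\la\mu_k,\lambda_a-\lambda_{a'}+\lambda_{b'}-\lambda_b\ra}\,
\Lambda^k(g_{aa'}o_{a'})\,P_k\,\Lambda^k(o_{b'}^{-1}g_{b'b}),
\end{equation}
where $P_k$ projects on the weight line of $\mu_k$, and $o_s=o(x_s)e^{\tau(x_s)-\lambda_s}$ is
bounded. By monotonicity, every other chain avoids $\mu_k$ on all of $[a,a']$ or on all of
$[b',b]$. So \eqref{onechain} gives
\begin{equation}\label{err}
\|M^k-M'\|_Z\le Q^C\exp(-\eta\min(L_{aa'},L_{b'b})).
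\end{equation}
Taking $a'=b'$ with $|L_{aa'}-L/2|\le\log Q_0$ proves 2.

For 3, put $T=Q(1+|\theta|)$. If $L\le C\log T$, then $\|g\|\le T^C$ by 1, and Lemma \ref{crude}
gives the claim. This covers short intervals. Otherwise $k$ is regular, and \eqref{err} lets us
choose $a',b'$ with
$$L_{aa'},\,L_{b'b}\le C\log T\quad\text{and}\quad\|\theta(M^k-M')\|_Z\le1 .$$
The exponential series gives $\|e^{\sqrt{-1}\,\theta(M^k-M')}\|_Z\le e$. Lemma \ref{crude},
applied to the four variables in \eqref{rankone}, gives
$\|e^{\sqrt{-1}\,\theta(M')}\|_Z\le T^C$.
\end{proof}

Part 3 gives a functional calculus. Let $M_1,\dots,M_d$, with $d\le3m$, be matrices as in that
part, possibly for different intervals. Let $F$ be a Banach-valued function on the region
$1/(2C_0)\le\|M_s\|\le2Q^C$. Then
\begin{equation}\label{calc}
\|F(M_1,\dots,M_d)\|_Z\le Q^C\|F\|_{C^N},
\end{equation}
where $N$ depends only on $m$ and $\eta$. To see this, cut $F$ off inside the region, expand it in
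a Fourier series on a cube of side $Q^C$, and apply part 3 to each exponential.

\subsection{Cut-off functions and the deformation}\label{cut}

On long intervals, \eqref{calc} allows only regular indices. So a cut-off function must not depend
on $\omega_k$ near the wall $\alpha_k=0$. We obtain one by a concave envelope construction, in the
spirit of the Langlands retraction onto $\fa^+$. Write $\bar\alpha_k=\alpha_k/\omega_i$ and
$c_1=c/(4m)$.

\begin{Lemma}\label{psi}
For $b\in\{2c,7c\}$ there is a smooth function $\psi_b$ on $\fa$, bounded with all its
derivatives, with the following properties on $\mathcal U\cap\{\omega_i\ge1\}$, where $\mathcal U$
is a conic neighbourhood of $\fa^+\setminus\{0\}$:
\begin{enumerate}
\item $\psi_b=0$ where $\bar\alpha_i\le b-c$, and $\psi_b=1$ where $\bar\alpha_i\ge b+c$;
\item $\partial\psi_b/\partial\omega_k=0$ where $\bar\alpha_k<c_1$.
\end{enumerate}
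\end{Lemma}
\begin{proof}
On the hyperplane $\omega_i=1$, put $\omega'_k=\omega_k+c_1k^2$ and
$$\Gamma=\min_{0\le k<i}\frac{\omega'_i-\omega'_k}{i-k}-\max_{i<k\le m}\frac{\omega'_k-\omega'_i}{k-i}.$$
On $\fa^+$ we have $\alpha_i-mc_1\le\Gamma\le\alpha_i$. Suppose $k\ne i$ and $\alpha_k<2c_1$. Then
$2\omega'_k<\omega'_{k-1}+\omega'_{k+1}$, so neither extremum is attained at $k$. Thus $\Gamma$ is
locally independent of $\omega_k$ there.

A fine enough mollification $\tilde\Gamma$ is independent of $\omega_k$ where $\alpha_k<c_1$, and
satisfies $|\tilde\Gamma-\alpha_i|<c/2$ near $\fa^+$. Compose it with a smooth function equal to
$0$ below $b-c/2$ and to $1$ above $b+c/2$. Extend homogeneously of degree $0$, and cut off near
the origin and away from $\fa^+$. Property 2 for $k=i$ follows from property 1.
\end{proof}

We now fix $\eta$. By Lemma \ref{chain}, on a long interval $\kappa(g)/L$ lies in a box
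$$\mathcal V=\{X:|\omega_k(X-\e^+)|\le C_0\eta\text{ for all }k\}.$$
Choose $\eta$ so small that, for all $i$ and $\e$:
\begin{itemize}
\item $\mathcal V\subset\mathcal U$, and $\omega_i\ge\omega_i(\e^+)/2\ge\eta$ on $\mathcal V$;
\item each $\bar\alpha_k$ varies by less than $c$ on $\mathcal V$;
\item $\bar\alpha_k<c_1$ on $\mathcal V$ whenever $k$ is not regular.
\end{itemize}
A long interval has $L\ge1/\eta$, so Lemma \ref{psi} applies on $L\mathcal V$.

Write $\omega(g)=\log\|\Lambda^ig\|$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,0]$ and to
$1$ on $[1,\infty)$. For a large parameter $n$, put
$$\phi_n(g)=\psi_{7c}(\kappa(g))\,\chi_0(\omega(g)-n),\qquad\psi(g)=\psi_{2c}(\kappa(g)).$$

We want to damp by $e^{-t\omega}$, as the Julg--Valette homotopy does on a tree \cite{JV84}. This
function is not multiplicative, and we correct it by a rank one operator. Put
$\hat g=\Lambda^ig/\|\Lambda^ig\|$, $\xi(g)=\hat g\hat g^T$ and $\zeta(g)=\hat g^T\hat g$. These
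lie in the unit ball of $\mathcal E=\End(\Lambda^i\RR^m)$, and
\begin{equation}\label{junction}
\la\zeta(g_1),\xi(g_2)\ra=e^{2(\omega(g_1g_2)-\omega(g_1)-\omega(g_2))}.
\end{equation}

Let $\mathcal W$ be the dual of a Sobolev space on $\mathcal E$. We fix its order, in terms of
$m$, so high that $\xi\mapsto\delta_\xi\in\mathcal W$ has all the derivatives needed below; in
particular it is of class $C^{N+1}$. Take $\chi\in C_c^\infty(\mathcal E)$ equal to $1$ on the
unit ball. Take a smooth $\varsigma\ge1/2$ on $\RR$, constant on $(-\infty,0]$, with
$\varsigma(s)=s$ for $s\ge1$. For a small $\varepsilon>0$ and $0\le t\le1$, define a function on
$\mathcal E$ by
$$r_t(\zeta)=\chi\cdot\big(e^{-\varepsilon n}\varsigma(e^{\varepsilon n}\la\zeta,\cdot\ra)\big)^{-t/2}.$$
We regard it as a linear form on $\mathcal W$. On bounded sets, its derivatives in $\zeta$ of order
at most $N+1$ are bounded by $Ce^{C\varepsilon n}$. Define
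$\Theta_t:H\to\mathcal K(\mathcal W)$ by
\begin{align*}
\Theta_t(g)&=\psi(g)\,e^{-t\omega(g)}\,\delta_{\xi(g)}\otimes r_t(\zeta(g))&&(0\le t\le1),\\
\Theta_t(g)&=(1+t)\,\Theta_0(g)-t\,\delta_0\otimes\chi&&(-1\le t\le0).
\end{align*}
Note that $r_0=\chi$, and that $\Theta_{-1}$ is a constant idempotent of rank one.

\begin{Lemma}\label{symbol}
On every interval of every trajectory,
$$\|\phi_n(g)\|_Z\le Q^C,\qquad\|\Theta_t(g)\|_Z\le Q^Ce^{C\varepsilon n},\qquad
\|\Theta_1(g)\|_Z\le Q^Ce^{C\varepsilon n-L/C}.$$
\end{Lemma}
\begin{proof}
On $Z$, the coordinate $\omega_k(\kappa(g))$ is a constant plus $\log\|M^k\|$. The matrices
$\xi(g)$ and $\zeta(g)$ are smooth functions of $M^i$. On a short interval we may therefore apply
\eqref{calc} to all the $M^k$.

On a long interval, $\psi_b$ restricted to the box $L\mathcal V$ depends only on the regular
coordinates, and it vanishes unless $i$ is regular. So \eqref{calc} applies again.

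Finally $e^{-t\omega(g)}=e^{-t\la\mu_i,\lambda_a-\lambda_b\ra}\|M^i\|^{-t}$, and
$\la\mu_i,\lambda_a-\lambda_b\ra\ge L/C-C\log Q$ by \eqref{drift}.
\end{proof}

\begin{Lemma}\label{mult}
Let $g_1=g_{ab}$ and $g_2=g_{bd}$ belong to consecutive intervals. Suppose that each interval
contains a subinterval on which $\phi_n$ is not identically zero on $Z$. If $\varepsilon$ is small
enough in terms of $m$, and $Q\le e^{\varepsilon^2n}$, then
$$\|\Theta_t(g_1)\Theta_t(g_2)-\Theta_t(g_1g_2)\|_Z\le e^{-n/C}.$$
\end{Lemma}
\begin{proof}
By Lemma \ref{chain}, each subinterval satisfies $n\le C(L+\log Q)$. So all the intervals involved
have $L\ge n/C$, and they are long. As $\bar\alpha_i>6c$ at some point of $\mathcal V$, we have
$\bar\alpha_i>5c$ on $\mathcal V$. Hence $i$ is regular, and $\psi(g_1)=\psi(g_2)=\psi(g_1g_2)=1$
on $Z$.

Let $M_1,M_2$ be the matrices $M^i$ of the two intervals. That of their union is $M_1M_2$. All
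three have norm between $1/C_0$ and $Q^C$, so
$\la\zeta(g_1),\xi(g_2)\ra\ge Q^{-C}\ge e^{-\varepsilon n}$. By \eqref{junction}, for $t\ge0$ the
difference to be estimated is exactly
\begin{equation}\label{diff}
e^{-t\omega(g_1g_2)}\big(\delta_{\xi(g_1)}\otimes r_t(\zeta(g_2))
-\delta_{\xi(g_1g_2)}\otimes r_t(\zeta(g_1g_2))\big).
\end{equation}
For $t\le0$ it is $1+t$ times its value at $0$. Now
$$\xi(g_1g_2)-\xi(g_1)=
\frac{\|M_1\|^2M_1M_2M_2^TM_1^T-\|M_1M_2\|^2M_1M_1^T}{\|M_1\|^2\|M_1M_2\|^2}.$$
The numerator is a polynomial that vanishes when $M_1$ has rank one. Part 2 of Lemma \ref{chain}
bounds it, and \eqref{calc} bounds the inverse of the denominator. We obtain
$\|\xi(g_1g_2)-\xi(g_1)\|_Z\le Q^Ce^{-n/C}$. The same bound holds for
$\zeta(g_1g_2)-\zeta(g_2)$.

By the fundamental theorem of calculus, \eqref{diff} is linear in these two differences, with
coefficients that are $C^N$ functions of $M_1$, $M_2$ and $M_1M_2$. By \eqref{calc} its norm is at
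most $Q^Ce^{C\varepsilon n-n/C}$, which gives the claim for small $\varepsilon$.
\end{proof}

For a function $\Theta$ as above, we write $\Theta\cdot f$ for the sum of the corresponding
expansion, when it converges. This depends only on $f$ and not on the expansion. Indeed, an element
of $\A_\Omega$ is determined by its compressions to the spaces $L^2(Y,\mathcal H)$ with $Y$
compact. On these, $\Theta$ can be replaced by a compactly supported function, which is a bounded
multiplier by the proof of Lemma \ref{crude}.

\subsection{Proof of Proposition \ref{step}}

For large $R$, Lemmas \ref{master} and \ref{symbol} define elements
$$p=\phi_n\cdot u^{-1},\qquad q=(1-\phi_n)\cdot u^{-1}=u^{-1}-p$$
of the unitisation of $\A_\Omega(B)$. Put
$$\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad U=\begin{pmatrix}1&-u\\0&1\end{pmatrix},\quad
T(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
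$$z=UT(p)U^{-1}=1+y,\qquad y=\begin{pmatrix}-up&-upu\\p&pu\end{pmatrix},\qquad
z'=JU^{-1}T(-q)U^{-1}.$$
Then $y^2=0$. The identity $UT(u^{-1})U=\mathrm{diag}(u,u^{-1})J$ gives
\begin{equation}\label{white}
z=\mathrm{diag}(u,u^{-1})\,z'.
\end{equation}
So the idempotent $\Pi+h=z^{-1}\Pi z=z'^{-1}\Pi z'$ has two descriptions. First,
$$h=\Pi y-y\Pi-y\Pi y .$$
Second, the entries of $h$ are fixed polynomials in $u$ and $q$. Set $y_t=\Theta_t\cdot y$ and
$h_t=\Theta_t\cdot h$. These are matrices with coefficient algebra
$B\otimes\mathcal K(\mathcal W)$, which we omit from the notation.

\begin{Lemma}\label{est}
There is $c_2>0$, depending only on $m$, with the following property. Let $\varepsilon$ be small
enough in terms of $m$, and $R$ large enough in terms of $m$ and $\varepsilon$. Then $y_t$ and
$h_t$ are continuous paths over $\A_\Omega$ and $\A_{\Omega_1}$ respectively, and
\begin{enumerate}
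\item $\|y_t\|_\Omega=O(e^{C\varepsilon n})$ and $\|y_1\|_\Omega=O(e^{-c_2n})$;
\item $\|y_tFy_t-\Theta_t\cdot(yFy)\|_\Omega=O(e^{-c_2n})$ for $F=1$ and $F=\Pi$;
\item $\|h_t\|_{\Omega_1}=O(e^{Cn})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use Lemma \ref{master} throughout. The factor $Q^{-\eta^2R/4}$ absorbs every $Q^C$.

Part 1 follows from Lemma \ref{symbol}, since $\phi_n$ vanishes on $Z$ unless
$L\ge n/C-\log Q$.

In part 2 the multiplier is $\Theta_t(g_1)\Theta_t(g_2)-\Theta_t(g_1g_2)$, times a factor $\phi_n$
on a subinterval of each of the two intervals. If $Q\le e^{\varepsilon^2n}$, apply Lemma
\ref{mult}. If $Q>e^{\varepsilon^2n}$, Lemma \ref{symbol} gives the bound
$Q^{C-\eta^2R/4}e^{C\varepsilon n}$, which is at most $e^{-n}$ for large $R$.

For part 3 we expand $h$ in $u$ and $q$. The multipliers have norm at most
$Q^Ce^{C\varepsilon n}$, which settles the case $\nu\in\Omega$. If
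$\nu\in\Omega_1\setminus\Omega$, then $\bar\alpha_i\ge9c$ on $\mathcal V$. So $1-\phi_n$ vanishes
on each long interval with $L\ge Cn$. Only trajectories with $L_{0j}\le C(n+\log Q)$ contribute,
and the second bound of Lemma \ref{master} applies.

These series converge uniformly in $t$, and each term is continuous in $t$. Hence the paths are
continuous.
\end{proof}

Put $z_t=1+y_t$ and $E_t=\Pi+h_t$. Call a quantity \emph{negligible} if it is
$O(e^{(C\varepsilon-c_2)n})$. We fix $\varepsilon$ so small that the finitely many negligible
quantities below tend to $0$ as $n\to\infty$. We then fix $R_m\ge1/\epsilon_m$ so that Lemma
\ref{est} applies. Both choices depend only on $m$.

By parts 1 and 2 of that lemma, $y_t^2$ is negligible in $\|\cdot\|_\Omega$. So $z_t$ is
invertible for large $n$, and
$$z_t^{-1}-(1-y_t),\qquad E_t-z_t^{-1}\Pi z_t,\qquad E_t^2-E_t,\qquad E_1-\Pi$$
are negligible in $\|\cdot\|_\Omega$. Now use part 3 and \eqref{interp} with $\delta=\varepsilon$.
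We find that $\|E_t\|_{\Omega_\varepsilon}=O(e^{C\varepsilon n})$, and that $E_t^2-E_t$ and
$E_1-\Pi$ are negligible in $\|\cdot\|_{\Omega_\varepsilon}$ too.

For large $n$ the formula
$$\tilde E_t=\tfrac12+(E_t-\tfrac12)\big(1+4(E_t^2-E_t)\big)^{-1/2}$$
therefore defines a path of idempotents over the unitisation of $\A_{\Omega_\varepsilon}$, and
$\tilde E_t-E_t$ is negligible. For an idempotent $E$ close to $\Pi$, the element
$W(E)=\Pi E+(1-\Pi)(1-E)$ is close to $1$ and satisfies $W(E)E=\Pi W(E)$. The idempotent
$z_t\tilde E_tz_t^{-1}$ is close to $\Pi$ in $\|\cdot\|_\Omega$. Hence
$$\tilde z_t=W(z_t\tilde E_tz_t^{-1})\,z_t$$
is a path of invertibles over $\A_\Omega$ with $\tilde z_t\tilde E_t=\Pi\tilde z_t$.

Multiplication by $\Theta_{-1}$ is a stabilisation homomorphism, so it is an isomorphism in
$K$-theory for $\A_\Omega$ and for $\A_{\Omega_\varepsilon}$. Identify $u$, $h$, $z$ and $z'$ with
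their images under its unital extension. Then $\tilde E_{-1}=\Pi+h$ and $\tilde z_{-1}=z$. The
proof of part 3 shows that $q$ lies in the unitisation of $\A_{\Omega_1}$. Thus $z'$ is invertible
over $\A_{\Omega_\varepsilon}$.

Choose a path $w_t$ of invertibles over $\A_{\Omega_\varepsilon}$ with $w_{-1}=1$ and
$\tilde E_t=w_t\tilde E_{-1}w_t^{-1}$. Then $\tilde z_tw_tz'^{-1}$ commutes with $\Pi$. Its upper
left corner is a path of invertibles over $\A_\Omega$, which starts at $u$ by \eqref{white}. At the
other end,
$$\tilde z_1w_1z'^{-1}=\big(\tilde z_1W(\tilde E_1)^{-1}\big)\cdot\big(W(\tilde E_1)w_1z'^{-1}\big),$$
and both factors commute with $\Pi$. The first is close to $1$ in $\|\cdot\|_\Omega$. The second is
invertible over $\A_{\Omega_\varepsilon}$. So the class of $u$ comes from
$K_1(\A_{\Omega_\varepsilon}(B))$. This proves Proposition \ref{step}, and with it Theorems
\ref{oka} and \ref{A}.\qed

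\end{document}
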